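\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dsl}{{\ooalign{\(D\)\cr\hidewidth\(/\)\hidewidth\cr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\newcommand{\dom}{\mathop{\mathcal{D}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The boundary Dirac operator at finite mass]{The boundary Dirac operator at finite mass:\\ purely absolutely continuous edge spectrum in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

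\begin{abstract}
We consider the Dirac operator with a negative mass and the MIT bag boundary condition on a planar domain bounded by an infinite curve. We show that its part in the mass gap is unitarily equivalent to the corresponding part of the intrinsic Dirac operator of the curve. Thus the edge spectrum is purely absolutely continuous and of multiplicity one. Moreover, every edge state is transmitted without reflection. The mass need not be large, no bound is imposed on the roughness of the curve, and arbitrary magnetic fields are allowed, as well as any variable mass and electric potential dominated by the mass. For bounded simply connected domains we prove a Sturm-type oscillation theorem for all eigenvalues in the gap.
\end{abstract}

\subjclass[2020]{81Q10, 35Q41, 35P25, 81V70}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Problem setting and main results}

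Let $A_m$ be the Euclidean Dirac operator with mass $m$ and the MIT bag boundary condition in a bounded smooth domain, and let $\Dsl$ be the intrinsic Dirac operator of its boundary $\Sigma$. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} proved that the eigenvalues of $A_m^2$ converge to those of $\Dsl^2$ as $m\to-\infty$. Such a statement describes the regime in which $\Sigma$ is almost flat on the scale $1/|m|$. On the other hand, $A_m$ with $m<0$ is a basic model of a topological insulator, and its boundary states are expected to survive at a fixed mass, however rough the boundary and however strong the disorder. Our purpose is to prove an exact form of this expectation in dimension two, throughout the mass gap.

We identify $\RR^2$ with $\CC$ and write $\partial=\frac12(\partial_1-\rmi\partial_2)$ and $\db=\frac12(\partial_1+\rmi\partial_2)$. Let $\Omega\subset\CC$ be a domain with non-empty smooth boundary $\Sigma$. Smoothness is understood locally: we assume no bounds on the curvature or the length of $\Sigma$, nor on the width of necks and cavities. The outer unit normal $\nu$ is viewed as a complex number, and $\Sigma$ is oriented by the tangent $\rmi\nu$.

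Take a mass $m$, an electric potential $V$ and a magnetic potential $q=q_1+\rmi q_2$, with $m,V,q_1,q_2\in C^\infty(\overline\Omega,\RR)$. We study the self-adjoint operator $H$ in $L^2(\Omega,\CC^2)$ given by
\begin{equation}\label{eq-H}
H\begin{pmatrix}u\\ v\end{pmatrix}=
\begin{pmatrix}(2\partial-\rmi\bar q)v+(V+m)u\\ -(2\db-\rmi q)u+(V-m)v\end{pmatrix},
\qquad v=\nu u\ \text{ on }\Sigma .
\end{equation}
The substitution $(u,v)\mapsto(u,\rmi v)$ turns it into $\sigma\cdot(-\rmi\nabla-q)+m\sigma_3+V$ with the MIT bag (infinite mass) boundary condition, so $H=A_m$ if $V=q=0$ and $m$ is constant. The only condition on the coefficients is that, for some $\mu>0$,
\begin{equation}\label{eq-mass}
m+|V|\le-\mu\quad\text{in }\Omega .
\end{equation}
We call $G:=(-\mu,\mu)$ the \emph{gap}. For $A_m$ one can take $\mu=|m|$, and $G$ is then the whole spectral gap of the free operator in the plane. For unbounded domains we require some room in one direction:
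\begin{equation}\tag{W}\label{W}
\begin{gathered}
\text{$\Omega$ contains a half-line $\{z_0+re:\ r\ge0\}$, $|e|=1$, such that}\\
\dist(z_0+re,\Sigma)/\log r\to+\infty\quad\text{as } r\to+\infty .
\end{gathered}
\end{equation}
This holds if $\Omega$ contains a sector or the interior of a parabola. It also holds for the region above the graph of any smooth function $f$ with $f(x)\le e^{o(|x|)}$.

If $\Sigma$ is a single infinite curve with arc length $s$, then $\Dsl=-\rmi\,\mathrm d/\mathrm ds$ in $L^2(\Sigma)$. Our main result recovers this operator without any passage to the limit:

\begin{theorem}\label{thm1}
Let $\Omega$ be simply connected and satisfy \eqref{W}. Then the spectrum of $H$ covers $G$ and is purely absolutely continuous in $G$. If $\Sigma$ is connected, this spectrum has multiplicity one, so that the parts of $H$ and of $\Dsl$ in $G$ are unitarily equivalent.
\end{theorem}

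The dynamics in the gap is equally rigid. For $J\subset\RR$ let $\cH(J)$ be the spectral subspace of $H$ for $J$, and write $\psi_t=(u_t,v_t):=e^{-\rmi tH}\psi$. Extend the half-line in \eqref{W} by a shortest segment from $z_0$ to $\Sigma$. If $\Sigma$ is connected, the resulting curve cuts $\Omega$ into two parts $\Omega_-$ and $\Omega_+$, adjacent to the negative and the positive end of $\Sigma$ respectively.

\begin{theorem}\label{thm2}
Let $\Omega$ be simply connected and satisfy \eqref{W}, and let $\Sigma$ be connected.
\begin{itemize}
\item[(a)] For every $\psi\in\cH(G)$ one has
\[
\lim_{t\to-\infty}\|\psi_t\|_{L^2(\Omega_+)}=\lim_{t\to+\infty}\|\psi_t\|_{L^2(\Omega_-)}=0 .
\]
\item[(b)] For every point $x\in\Sigma$ and every compact interval $J\subset G$, the map $\psi\mapsto\big(t\mapsto u_t(x)\big)$ is an isomorphism of $\cH(J)$ onto the subspace of $L^2(\RR)$ formed by the functions $\int_Je^{-\rmi\lambda t}k(\lambda)\dd\lambda$ with $k\in L^2(J)$.
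\end{itemize}
\end{theorem}

In other words, no part of an edge state is trapped or reflected, and the signal received at any one boundary point determines the state in a stable way.

We finally return to the bounded domains of \cite{MOP}. On a closed curve $\Dsl$ has the simple eigenvalues $(2j+1)\pi/|\Sigma|$, $j\in\ZZ$. The corresponding eigenfunctions have no zeros and wind $j+\frac12$ times around the origin. At finite mass their role is played by $\nu^{1/2}u|_\Sigma$, and the same picture holds:

\begin{theorem}\label{thm3}
Let $\Omega$ be bounded and simply connected. Then each eigenvalue of $H$ in $G$ is simple, and its eigenfunction $(u,v)$ has no zeros on $\Sigma$. The winding number of $u|_\Sigma$ increases by exactly one from each eigenvalue in $G$ to the next. For $H=A_m$, zero is not an eigenvalue, and the $k$th positive eigenvalue has winding number $k-1$ whenever it lies in $G$.
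\end{theorem}

We now compare these statements with earlier work. The large negative mass limit was first studied in three dimensions in \cite{ALTR}. The limit operator was identified in \cite{MOP}, and the result was carried over to spin manifolds in \cite{Fl}. Wave packets along smooth curved domain walls were constructed in \cite{BBD}. All these results are asymptotic.

For quantum Hall Hamiltonians, absence of singular edge spectrum is obtained by positive commutators \cite{DP,FGW,MMP}. This requires disorder that is weak in a suitable sense, and a straight or quantitatively regular boundary. Index theory needs no smallness: it shows that the gap is filled along quite general boundaries \cite{DZ,LT}, and that absolutely continuous spectrum is present in lattice half-planes \cite{BW}. However, it only counts the difference between right-moving and left-moving modes, and it does not exclude localized states at the same energies. Theorem~\ref{thm1} excludes them, for every realization of the boundary and of the coefficients. We are not aware of a previous result of this kind without a smallness assumption. Theorem~\ref{thm3} is a massive counterpart of the results of \cite{FM,GPS} on restriction operators in Hardy spaces, whose eigenvalues are simple and whose eigenfunctions have no boundary zeros. For upper bounds on the number of zeros of planar eigenspinors, see \cite{Zh}.

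Neither geometric hypothesis in Theorem~\ref{thm1} can simply be dropped. By separation of variables, $A_m$ has eigenvalues in $G$ in the exterior of a large disk, and it has no spectrum in $G$ in a strip of width less than $\pi/(4|m|)$. Our method is two-dimensional and uses the boundary condition in an essential way. We do not treat the whole-space operators with a finite mass jump considered in \cite{MOP}.

The plan is as follows. Section~\ref{sec-id} contains the observation on which everything rests: for energies in $G$, the $\db$-derivative of $u\bar v$ is positive. Consequently the real part of a holomorphic function which is real on $\Sigma$, and has positive imaginary part in $\Omega$, has a positive commutator with $H$. The conformal map thus adapts the conjugate operator to the roughness of $\Sigma$. For eigenfunctions, the same observation produces a subharmonic stream function, an analog of the primitive used for Ising fermions in \cite{Sm} and, in the massive case, in \cite{Park}. In Section~\ref{sec-prelim} we construct a bounded, almost holomorphic function of this type and deduce a limiting absorption principle, following the positive commutator method of Putnam, Kato and Mourre \cite{Mou,RS}. Theorem~\ref{thm1} is proved in Section~\ref{sec-thm1}: a test function with a pole on $\Sigma$ bounds the multiplicity from above, and a Harnack inequality for the stream function bounds the spectral density from below. Sections~\ref{sec-thm2} and~\ref{sec-thm3} contain the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

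\subsection{Notation, elliptic estimates, smooth operators}\label{sec-not}

Scalar products are antilinear in the first argument, $\|\cdot\|$ is the $L^2$-norm, and $\|\psi\|_w^2:=\int_\Omega w|\psi|^2$ for a weight $w\ge0$. The disk with center $z$ and radius $s$ is $B(z,s)$. Positive constants $c,C$ may change from line to line. Functions in $C_c^\infty(\overline\Omega)$ need not vanish on $\Sigma$.

The boundary condition in \eqref{eq-H} is elliptic, see \cite{BB,BFSV}. We take
\[
\dom(H)=\big\{\psi\in L^2\cap H^1_{\mathrm{loc}}(\overline\Omega):\ v=\nu u\text{ on }\Sigma,\ H\psi\in L^2\big\}.
\]
A bounded Lipschitz function $\theta$ preserves $\dom(H)$, and $|[H,\theta]|\le|\nabla\theta|$ pointwise. Hence the compactly supported elements are dense in $\dom(H)$ for the graph norm, and local regularity shows that $H$ is self-adjoint. By the usual energy estimate, $e^{-\rmi tH}$ propagates supports with speed at most one along paths in $\overline\Omega$.

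For each compact $K\subset\overline\Omega$ we have the elliptic estimates
\begin{align}
\|\psi\|_{H^1}&\le C\big(\|H\psi\|+\|\psi\|\big)\quad\text{if }\psi\in\dom(H),\ \supp\psi\subset K,\label{ell1}\\
\sup_K|\psi|&\le C\sum\nolimits_{j=0}^2\|\chi H^j\psi\| .\label{ell2}
\end{align}
In \eqref{ell2}, $\chi\in C_c^\infty(\overline\Omega)$ equals one near $K$, and $\psi$ is any function which is smooth near $\supp\chi$ and such that $\psi$ and $H\psi$ satisfy the boundary condition there. For bounded $J$ the elements of $\cH(J)$ are smooth up to $\Sigma$. By \eqref{ell2}, the functional
\[
\ell_x\psi:=u(x),\qquad x\in\Sigma,
\]
is bounded on $\cH(J)$.

We use Kato's theory of smooth operators in the following form, see \cite[Theorems XIII.23, XIII.25 and XIII.30]{RS}.

\begin{prop}\label{prop-kato}
Let $w>0$ be a bounded weight and $J$ a compact interval. Assume that $w^{1/2}(H-E-\rmi\eta)^{-1}w^{1/2}$ is uniformly bounded for $E\in J$ and $0<|\eta|\le1$. Then the spectrum of $H$ in $J$ is purely absolutely continuous, and
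\[
\int_\RR\|\psi_t\|_w^2\dd t\le C\|\psi\|^2\quad\text{for all }\psi\in\cH(J).
\]
\end{prop}

We also need a consequence of the Plancherel theorem. Let $I=[E-\kappa,E+\kappa]$ and $\psi\in\cH(I)$, and let $w$ be a weight such that $w^{1/2}$ is bounded on $\cH(I)$. The function $t\mapsto e^{\rmi Et}w^{1/2}\psi_t$ has its frequencies in $[-\kappa,\kappa]$. Therefore, if it is square integrable,
\begin{equation}\label{bern}
\int_\RR\|(H-E)\psi_t\|_w^2\dd t\le\kappa^2\int_\RR\|\psi_t\|_w^2\dd t .
\end{equation}

\section{An integral identity}\label{sec-id}

Throughout, $J\subset G$ is a compact interval and $\gamma:=\dist(J,\{\pm\mu\})$. For $E\in J$ set
\[
\alpha:=E-V-m,\qquad\beta:=V-m-E .
\]
By \eqref{eq-mass} we have $\alpha\ge\gamma$ and $\beta\ge\gamma$. Let $\psi=(u,v)\in\dom(H)$ and $f=(f_1,f_2):=(H-E)\psi$. Then
\begin{equation}\label{eq-sys}
(2\partial-\rmi\bar q)v=\alpha u+f_1,\qquad(2\db-\rmi q)u=\beta v-f_2 .
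\end{equation}
In $2\db(u\bar v)=(2\db u)\bar v+u\,\overline{2\partial v}$ the terms containing $q$ cancel, and we obtain
\begin{equation}\label{eq-main}
2\db(u\bar v)=\alpha|u|^2+\beta|v|^2+u\bar f_1-f_2\bar v\ \text{ in }\Omega,
\qquad u\bar v\,\nu=|u|^2\ \text{ on }\Sigma .
\end{equation}

\subsection{Positive commutators}

For a real function $a$ denote
\[
\cC_a(\psi):=\int_\Omega a\,\Im\langle\psi,H\psi\rangle_{\CC^2},
\quad\text{so that}\quad
\frac{\mathrm d}{\mathrm dt}\int_\Omega a|\psi_t|^2=2\,\cC_a(\psi_t).
\]

\begin{lemma}\label{lem-comm}
Let $g=a+\rmi b$ satisfy $b\ge0$ in $\Omega$, $b=0$ on $\Sigma$, and $|2\db g|\le\gamma b/2$. Let $E\in J$.
\begin{itemize}
\item[(a)] If $g$ is bounded and locally Lipschitz on $\overline\Omega$, then for all $\psi\in\dom(H)$
\[
\cC_a(\psi)\ge\frac\gamma2\|\psi\|_b^2-\frac1\gamma\|(H-E)\psi\|_b^2 .
\]
\item[(b)] Suppose instead that $g$ has these two properties outside each neighborhood of a point $x_0\in\Sigma$, and that $g=-1/F$ near $x_0$. Here $F$ is holomorphic, smooth up to $\Sigma$ and real on $\Sigma$, with $\Im F>0$ in $\Omega$, $F(x_0)=0$ and $F'(x_0)\ne0$. Then for all $\psi\in\cH(J)$
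\[
\cC_a(\psi)+\frac{\pi|u(x_0)|^2}{|F'(x_0)|}\ge\frac\gamma2\|\psi\|_b^2-\frac1\gamma\|(H-E)\psi\|_b^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $\psi$ by cut-off functions which tend to one, we may assume that it has compact support. In case (a), Green's formula and \eqref{eq-main} give
\[
\int_\Sigma g|u|^2\dd s=\int_\Omega g\big(\alpha|u|^2+\beta|v|^2+u\bar f_1-f_2\bar v\big)+\int_\Omega(2\db g)\,u\bar v .
\]
The left-hand side is real, and $\Im(u\bar f_1-f_2\bar v)=-\Im\langle\psi,H\psi\rangle_{\CC^2}$. Taking imaginary parts yields
\begin{align*}
\cC_a(\psi)&=\int_\Omega b\big(\alpha|u|^2+\beta|v|^2+\Re(u\bar f_1-f_2\bar v)\big)+\Im\int_\Omega(2\db g)\,u\bar v\\
&\ge\int_\Omega b\Big(\gamma|\psi|^2-|f|\,|\psi|-\frac\gamma4|\psi|^2\Big).
\end{align*}
Now use $|f|\,|\psi|\le\gamma|\psi|^2/4+|f|^2/\gamma$.

In case (b) we integrate over $\Omega\setminus B(x_0,s)$ and let $s\to0$. The area integrals converge, because $\psi$ is smooth and $g=O(|z-x_0|^{-1})$. The outer normal on the small arc is $-(z-x_0)/s$, so the integral over this arc tends to
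\[
\frac{\pi\,(u\bar v)(x_0)}{F'(x_0)}=\frac{\pi|u(x_0)|^2}{\nu F'(x_0)}=\frac{\rmi\pi|u(x_0)|^2}{|F'(x_0)|}.
\]
The last equality holds because $F$ increases along $\Sigma$, that is, $\rmi\nu F'(x_0)>0$. The rest of the argument is unchanged.
\end{proof}

\subsection{The stream function}

\begin{lemma}\label{lem-stream}
Let $\Omega$ be bounded and simply connected, and let $\alpha,\beta\ge\gamma>0$ be any smooth functions on $\overline\Omega$. Let $\psi\ne0$ be a smooth solution of \eqref{eq-sys} with $f=0$ and $v=\nu u$ on $\Sigma$. Then there is $p\in C^\infty(\overline\Omega)$, positive in $\Omega$ and zero on $\Sigma$, such that
\[
-\Delta p\ge\gamma|\psi|^2\ge2\gamma|\nabla p|\ \text{ in }\Omega,
\qquad-\partial_\nu p=|u|^2>0\ \text{ on }\Sigma .
\]
In particular, the space of solutions is at most one-dimensional.
\end{lemma}

\begin{proof}
View $X:=\bar uv$ as a vector field. Conjugating \eqref{eq-main} gives
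\[
\operatorname{div}X+\rmi\operatorname{curl}X=2\partial X=\alpha|u|^2+\beta|v|^2 .
\]
Thus $X$ is curl-free, and $X=-\nabla p$ for some $p$. On the connected curve $\Sigma$ the field $X=|u|^2\nu$ is normal, so we can arrange that $p=0$ on $\Sigma$. The inequalities in $\Omega$ follow from $|X|\le|\psi|^2/2$. As $p$ is superharmonic and not harmonic, the maximum principle and Hopf's lemma give $p>0$ in $\Omega$ and $\partial_\nu p<0$ on $\Sigma$. Finally, two independent solutions would have a non-trivial linear combination whose first component vanishes at a given point of $\Sigma$, which we have just excluded.
\end{proof}

\section{Preliminary constructions for the spectral analysis}\label{sec-prelim}

In Sections~\ref{sec-prelim}--\ref{sec-thm2} the domain $\Omega$ is simply connected and satisfies \eqref{W}. After a rigid motion the half-line is $[0,\infty)$. We set $d(r):=\dist(r,\Sigma)$ for $r\ge0$.

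\subsection{Almost holomorphic weights}\label{ssec-weight}

A bounded holomorphic function in $\Omega$ which is real on $\Sigma$ is constant when $\Sigma$ is connected. We therefore cut the domain far from its boundary, where the resulting error can be absorbed.

Put $\varepsilon:=\min(1,\gamma/2)$ and $\Lambda:=6/\varepsilon$. Let $R$ be large, in particular so large that $d(r)\ge4\Lambda\log r$ for $r\ge R$, and let $\Gamma:=[R,\infty)$. For $z\in\CC$ define
\[
r(z):=\max(\Re z,R),\qquad\delta(z):=|z-r(z)|=\dist(z,\Gamma),\qquad\sigma(z):=\frac{\delta(z)}{\Lambda\log r(z)} .
\]
The set $\{\sigma\le2\}$ lies in $\Omega$, and $|\nabla\sigma|\le1$ on it.

The slit domain $\Omega\setminus\Gamma$ is simply connected. Under a Riemann map the two sides of $\Gamma$ form one open arc of the circle, and $\Sigma$ goes to an open subset of the complementary arc. Hence there is a conformal map
\[
F:\Omega\setminus\Gamma\to\{\zeta:\ 0<\Im\zeta<1\},\qquad\Re F(R-1)=0,
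\]
with $\Im F=1$ on $\Gamma$ and $\Im F=0$ on $\Sigma$. It is smooth up to $\Sigma$, with $F'\ne0$ there; see \cite[Chapters 2 and 3]{Pom}. If $\Sigma$ is connected, the boundary of $\Omega\setminus\Gamma$ on the Riemann sphere is locally connected, and Carath\'eodory's theorem gives in addition
\begin{equation}\label{eq-cara}
F(\Sigma)=\RR,\qquad|\Re F(z)|\to\infty\ \text{ as }z\to\infty .
\end{equation}
In that case we put $x_0:=F^{-1}(0)\in\Sigma$.

We claim that, with constants independent of large $R$,
\begin{equation}\label{eq-F}
\Im F\ge c_0\ \text{ on }\{\sigma\le2\},\qquad|F(z)|\le Cr(z)\ \text{ on }\{1\le\sigma\le2\}.
\end{equation}
Indeed, let $\sigma(z)\le2$ and $r=r(z)$. The disk $B(r,4\Lambda\log r)$ lies in $\Omega$, one of its radii lies in $\Gamma$, and $z$ belongs to the closed concentric disk of half the radius. The first estimate follows by comparing $\Im F$ with the harmonic measure of this radius. For the second, note that $\Im F$ is bounded, so $|F'|\le C$ at all points whose distance to $\Sigma\cup\Gamma$ is at least one. We can join $R-1$ to $z$ through such points, first along the curve $\{\delta=1\}$ and then along a segment normal to it. This path has length at most $Cr$.

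Consider the following two functions on the strip:
\[
h_0(\zeta):=\arctan(\zeta/2),\qquad h_1(\zeta):=-1/\zeta .
\]
The function $h_0$ is bounded, and $\Re h_0\to\pm\pi/2$ as $\Re\zeta\to\pm\infty$. Moreover,
\begin{equation}\label{eq-h}
\Im h_0=\frac14\log\Big(1+\frac{8\Im\zeta}{|\zeta-2\rmi|^2}\Big)\asymp\frac{\Im\zeta}{1+|\zeta|^2},
\qquad\Im h_1=\frac{\Im\zeta}{|\zeta|^2}.
\end{equation}
Let $C_0$ be a bound for $|h_0|$ and $|h_1|$ on $\{\Im\zeta\ge c_0\}$. Define
\begin{gather*}
\xi:=\min\big(1,(\delta-1)_+\big),\qquad
T:=\frac{2eC_0}{\varepsilon}\,e^{-\varepsilon\delta/2}\min\big(1,(2-\sigma)_+\big),\\
g_k=a_k+\rmi b_k:=\xi\,h_k(F)+\rmi T .
\end{gather*}
The function $g_1$ is used only when $\Sigma$ is connected.

\begin{lemma}\label{lem-weight}
If $R$ is large enough, then $g_0$ satisfies the assumptions of Lemma~\ref{lem-comm}(a), and $g_1$ satisfies those of Lemma~\ref{lem-comm}(b). Both $b_k$ are positive in $\Omega$, and $b_0\ge c$ on $\{\delta\le2\}$. On compact subsets of $\overline\Omega$ one has $b_0\ge c\dist(\cdot,\Sigma)$. For connected $\Sigma$ one has $b_1\le Cb_0$ outside a compact set.
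\end{lemma}

\begin{proof}
Near $\Sigma$ we have $g_k=h_k(F)$, and $\xi$ vanishes near $\Gamma$. So all assertions follow from the definitions and from \eqref{eq-cara} and \eqref{eq-h}, except the bound on $\db g_k$.

For $\sigma\ge1$ we have $e^{-\varepsilon\delta/2}\le r^{-3}$. Since $h_k(F)$ is holomorphic,
\[
|2\db g_k|\le|\nabla\xi|\,|h_k(F)|+|\nabla T|
\le C_0\,1_{\{\delta\le2\}}+\frac\varepsilon2\,T+\frac{2eC_0}{\varepsilon}\,r^{-3}\,1_{\{1\le\sigma\le2\}} .
\]
On $\{\delta\le2\}$ we have $T\ge2C_0/\varepsilon$, so the first term is at most $\varepsilon T/2$. On $\{1\le\sigma\le2\}$ we have $\xi=1$, and \eqref{eq-F} and \eqref{eq-h} give $\Im h_k(F)\ge cr^{-2}$ with $c$ independent of $R$. As $r\ge R$, the third term is at most $\varepsilon\,\xi\Im h_k(F)$ for large $R$. Altogether $|2\db g_k|\le\varepsilon b_k$.
\end{proof}

From now on $R$ is fixed. It depends on $\Omega$ and $\gamma$ only.

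\subsection{Limiting absorption and local decay}

Given a real $\chi\in C_c^\infty(\overline\Omega)$, we put $w:=b_0+\chi^2$. This weight is bounded, and positive in $\Omega$.

\begin{lemma}\label{lem-mourre}
There are $c,C>0$ such that for all $E\in J$ and $\psi\in\dom(H)$
\begin{equation}\label{eq-mourre}
\cC_{a_0}(\psi)\ge c\|\psi\|_w^2-C\|(H-E)\psi\|_w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=(H-E)\psi$. By Lemmas~\ref{lem-comm}(a) and~\ref{lem-weight} it suffices to prove that
\begin{equation}\label{eq-bdry}
\|\chi\psi\|^2\le C\|\psi\|_{b_0}^2+C\|\chi f\|^2 .
\end{equation}
Let $K:=\supp\chi$ and $\tau:=\dist(\cdot,\Sigma)$. An integration by parts in the normal direction shows that $\int n\le C\int\tau(|\nabla n|+n)$ for non-negative $n\in W^{1,1}(\Omega)$ supported in $K$. Apply this to $n=\chi^2|\psi|^2$, for which
\[
\nabla n=2\Re\langle\psi,\nabla(\chi^2\psi)\rangle_{\CC^2}-2\chi|\psi|^2\,\nabla\chi .
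\]
Since $\tau+\tau^2\le Cb_0$ on $K$, we obtain
\[
\|\chi\psi\|^2\le C\|\psi\|_{b_0}\|\chi^2\psi\|_{H^1}+C\|\psi\|_{b_0}^2 .
\]
By \eqref{ell1} we have $\|\chi^2\psi\|_{H^1}\le C(\|\chi f\|+\|\chi\psi\|)$, and Young's inequality gives \eqref{eq-bdry}.
\end{proof}

\begin{prop}\label{prop-lap}
The operators $w^{1/2}(H-E-\rmi\eta)^{-1}w^{1/2}$ are uniformly bounded for $E\in J$ and $\eta\ne0$. For every compact $K\subset\overline\Omega$ there is $C$ such that, for all $\psi\in\cH(J)$,
\begin{equation}\label{eq-decay}
\int_\RR\Big(\|\psi_t\|_w^2+\sup_K|\psi_t|^2\Big)\dd t\le C\|\psi\|^2,
\qquad\lim_{t\to\pm\infty}\Big(\|\psi_t\|_w+\sup_K|\psi_t|\Big)=0 .
\end{equation}
\end{prop}

\begin{proof}
Only small $|\eta|$ has to be considered. Let $k\in L^2(\Omega,\CC^2)$ and $\psi=(H-E-\rmi\eta)^{-1}w^{1/2}k$. Then
\[
|\eta|\,\|\psi\|^2=\big|\Im\langle\psi,w^{1/2}k\rangle\big|\le\|k\|\,\|\psi\|_w ,
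\]
and therefore
\[
\cC_{a_0}(\psi)=\Im\langle a_0\psi,w^{1/2}k\rangle+\eta\langle a_0\psi,\psi\rangle\le2\|a_0\|_\infty\|k\|\,\|\psi\|_w .
\]
Inserting this and $(H-E)\psi=w^{1/2}k+\rmi\eta\psi$ into \eqref{eq-mourre}, we get
\[
c\|\psi\|_w^2\le C\|k\|\,\|\psi\|_w+C\|k\|^2+C\eta^2\|\psi\|_w^2 .
\]
Hence $\|\psi\|_w\le C\|k\|$ for small $|\eta|$, which is the first claim.

Proposition~\ref{prop-kato} now bounds $\int\|\psi_t\|_w^2\dd t$. The integrand is a Lipschitz function of $t$, so it tends to zero at infinity. As $\chi$ is arbitrary, the statements on $\sup_K|\psi_t|$ follow by applying this to $\psi$, $H\psi$ and $H^2\psi$ and using \eqref{ell2}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec-thm1}

By Propositions~\ref{prop-kato} and~\ref{prop-lap}, the spectrum in $G$ is purely absolutely continuous. For $x\in\Sigma$ let $e_x\in\cH(J)$ be the vector with $\ell_x\psi=\langle e_x,\psi\rangle$ for $\psi\in\cH(J)$, and let $n_x(\lambda)\dd\lambda$ be its spectral measure. The function $n_x$ does not depend on the choice of $J\ni\lambda$, because
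\begin{equation}\label{eq-nx}
\|\ell_x\rho(H)\|^2=\int\rho(\lambda)^2n_x(\lambda)\dd\lambda
\end{equation}
for every bounded real function $\rho$ supported in $J$. It remains to bound the multiplicity from above and $n_x$ from below.

\subsection{Upper bound for the multiplicity}

\begin{prop}\label{prop-cyc}
Let $\Sigma$ be connected, and let $I=[E-\kappa,E+\kappa]\subset J$ with $\kappa<\gamma/2$. Then the projection of $e_{x_0}$ to $\cH(I)$ is a cyclic vector for $H$ in $\cH(I)$.
\end{prop}

\begin{proof}
Let $\psi\in\cH(I)$ be orthogonal to $e^{\rmi tH}e_{x_0}$ for all $t$. This means that $u_t(x_0)=0$ for all $t$. We must show that $\psi=0$.

The function $g_1$ is locally integrable, and $b_1\le Cb_0$ outside a compact set. So \eqref{ell2} and \eqref{eq-decay} show that $b_1^{1/2}$ and $|a_1|^{1/2}$ are bounded on $\cH(I)$, and that $\int\|\psi_t\|_{b_1}^2\dd t<\infty$. By \eqref{eq-cara} the function $a_1$ tends to zero at infinity. Together with \eqref{eq-decay} this gives $\int_\Omega a_1|\psi_t|^2\to0$ as $t\to\pm\infty$. Hence
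\[
\lim_{s\to+\infty}\int_{-s}^s\cC_{a_1}(\psi_t)\dd t=0 .
\]
Now integrate the inequality of Lemma~\ref{lem-comm}(b) in time and use \eqref{bern}:
\[
0\ge\Big(\frac\gamma2-\frac{\kappa^2}\gamma\Big)\int_\RR\|\psi_t\|_{b_1}^2\dd t .
\]
As $b_1>0$ in $\Omega$, it follows that $\psi=0$.
\end{proof}

\subsection{Lower bound for the spectral density}

In this subsection $\Sigma$ need not be connected.

\begin{prop}\label{prop-low}
For each $x\in\Sigma$ there is $c>0$ such that $n_x\ge c$ almost everywhere in $J$.
\end{prop}

The idea is to close the domain far away by a straight piece of boundary, where the edge states are explicit, and to carry this information to $x$ by means of the stream function.

Consider the rectangles $\{|\Re z|<L,\ |\Im z|<L'\}$ with $L<L'<L+1$. By Sard's theorem we can let $L\to\infty$ in such a way that their sides are transversal to $\Sigma$ and their vertices are not on $\Sigma$. Take the component containing $[0,L)$ of the intersection of $\Omega$ with the rectangle. It is simply connected and has finitely many corners. Rounding them off, we obtain a bounded, smooth, simply connected domain $O_L\subset\Omega$ with the following properties for large $L$:
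\begin{itemize}
\item[(i)] $\dist(r,\partial O_L)\ge\frac12\min\big(d(r),L-r\big)$ for $0\le r<L$;
\item[(ii)] in $B(L,2\log L)$, the domain $O_L$ coincides with $\{\Re z<L\}$;
\item[(iii)] $O_L$ coincides with $\Omega$ near all points which can be joined to $x$ by a path in $\overline\Omega$ of length at most $L/2$.
\end{itemize}
Using a cut-off function supported in $B(L,2\log L)$, interpolate the coefficients $(m,V,q)$ so that they equal $(-\mu,0,0)$ in $B(L,\log L)$. Condition \eqref{eq-mass} is convex, so it is preserved. Let $H_L$ be the resulting operator \eqref{eq-H} in $O_L$. It has compact resolvent.

\begin{lemma}\label{lem-harnack}
There is $C$ such that, for all large $L$, every eigenfunction $\psi=(u,v)$ of $H_L$ with eigenvalue in $J$ satisfies
\[
\int_{B(L-4,1)}|\psi|^2\le C|u(x)|^2 .
\]
\end{lemma}

\begin{proof}
Let $p$ be the function given by Lemma~\ref{lem-stream} in $O_L$. Denote by $P(r)$ the mean of $p$ over $B(r,1)$, and put $M(r,s):=\int_{B(r,s)}(-\Delta p)$. Suppose that $s\ge1$ and $B(r,2s)\subset O_L$. The Green function of $B(r,2s)$ is bounded below on $B(r,s)\times B(r,s)$ by a universal constant. Since $p$ is positive and superharmonic, this gives
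\begin{equation}\label{eq-M1}
M(r,s)\le C\inf_{B(r,s)}p\le CP(r).
\end{equation}
Next, the divergence theorem and $2\gamma|\nabla p|\le-\Delta p$ imply that $2\gamma M\le\partial_sM$. Hence $M(r,1)\le e^{-2\gamma(s-1)}M(r,s)$.

Fix $r_0$ such that $d(r)\ge4$ for $r\ge r_0$. For $r\in[r_0,L-4]$ we may take $2s=\dist(r,\partial O_L)$, and by (i) we obtain
\[
|P'(r)|\le\frac1\pi\int_{B(r,1)}|\nabla p|\le CM(r,1)\le C\big(e^{-\gamma d(r)/2}+e^{-\gamma(L-r)/2}\big)P(r).
\]
By \eqref{W}, the integral of the bracket over $[r_0,L-4]$ is bounded uniformly in $L$. Hence $P(L-4)\le CP(r_0)$. Together with \eqref{eq-M1} for $s=1$, this gives
\begin{equation}\label{eq-M2}
\gamma\int_{B(L-4,1)}|\psi|^2\le M(L-4,1)\le CP(r_0).
\end{equation}

Finally, let $B(z_1,s_1)\subset\Omega$ be a small disk touching $\Sigma$ at $x$. If a function is positive and superharmonic in $B(z,3s)$, its infimum over $B(z,s)$ is at least a quarter of its mean over $B(z,s)$. Apply this along a fixed chain of overlapping disks leading from $B(r_0,1)$ to $B(z_1,s_1/3)$. For large $L$ the tripled disks lie in $O_L$, and we get $p\ge cP(r_0)$ on $B(z_1,s_1/3)$. Comparison with $\log(s_1/|z-z_1|)$ in the remaining annulus yields
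\[
|u(x)|^2=-\partial_\nu p(x)\ge cP(r_0).
\]
With \eqref{eq-M2} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
Let $H^0$ be the operator \eqref{eq-H} in the half-plane $\{z=y_1+\rmi y_2:\ y_1<0\}$ with $(m,V,q)=(-\mu,0,0)$. After the Fourier transform in $y_2$, its fiber at momentum $\lambda$ has the eigenvalue $\lambda$, with normalized eigenvector $\sqrt\mu\,e^{\mu y_1}(1,1)$. Choose $f^0=(\phi,0)$, where $\phi\ge0$ is a non-zero smooth function supported in $B(-4,1)\cap\{|y_2|<1/\mu\}$. For $\lambda\in J$ we have $\cos(\lambda y_2)\ge\cos1$ on the support of $\phi$. So the component of $f^0$ along the above eigenvector is bounded away from zero on $J$, and
\begin{equation}\label{eq-flat}
\|\rho(H^0)f^0\|^2\ge c\int\rho^2
\end{equation}
for every real $\rho\in C_c^\infty(\RR)$ supported in $J$.

Fix such a $\rho$, and let $f^L:=f^0(\cdot-L)$. Let $\psi^k=(u^k,v^k)$ be an orthonormal basis of eigenfunctions of $H_L$, with eigenvalues $\lambda_k$. By Lemma~\ref{lem-harnack},
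\begin{equation}\label{eq-comp}
\begin{aligned}
\|\rho(H_L)f^L\|^2&=\sum_k\rho(\lambda_k)^2|\langle\psi^k,f^L\rangle|^2\\
&\le C\sum_k\rho(\lambda_k)^2|u^k(x)|^2=C\|\ell_x\rho(H_L)\|^2,
\end{aligned}
\end{equation}
with $C$ independent of $L$ and $\rho$.

We now let $L\to\infty$. By (ii) and the finite propagation speed, $\langle f^L,e^{\rmi tH_L}f^L\rangle=\langle f^0,e^{\rmi tH^0}f^0\rangle$ for $|t|\le\log L-6$. Writing $\rho^2$ as a Fourier integral, we see that the left-hand side of \eqref{eq-comp} tends to $\|\rho(H^0)f^0\|^2$.

For the right-hand side, regard functions of $H_L$ as operators in $L^2(\Omega,\CC^2)$, extended by zero. Let $\chi$ be a cut-off function supported in a small neighborhood of $x$ in $\overline\Omega$. By (iii), $e^{-\rmi tH_L}\chi=e^{-\rmi tH}\chi$ for $|t|\le L/4$. Taking adjoints and using Fourier integrals again, we obtain
\[
\big\|\chi\rho_j(H_L)-\chi\rho_j(H)\big\|\to0,\qquad\rho_j(\lambda):=\lambda^j\rho(\lambda),\quad j=0,1,2 .
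\]
Near $x$ the two differential expressions and boundary conditions agree. We may therefore apply \eqref{ell2} to $\rho(H_L)k-\rho(H)k$ with $k\in L^2(\Omega,\CC^2)$, which shows that $\|\ell_x\rho(H_L)-\ell_x\rho(H)\|\to0$.

Now \eqref{eq-nx}, \eqref{eq-flat} and \eqref{eq-comp} give $\int\rho^2n_x\ge c\int\rho^2$, with $c$ independent of $\rho$. This is the assertion.
\end{proof}

\subsection{End of the proof}

Proposition~\ref{prop-low} shows that the spectrum of $H$ covers $G$. Let $\Sigma$ be connected. For each interval $I$ as in Proposition~\ref{prop-cyc}, the part of $H$ in $I$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(I,n_{x_0}\dd\lambda)$. Since $n_{x_0}>0$ almost everywhere, we can replace this space by $L^2(I)$. The gap is a countable union of such intervals with disjoint interiors, and their endpoints are not eigenvalues. Hence the part of $H$ in $G$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(G)$. By the Fourier transform, the same is true for $\Dsl$. This proves Theorem~\ref{thm1}.

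\section{Proof of Theorem~\ref{thm2}}\label{sec-thm2}

\subsection{Transmission}

Let $\theta(z)$ be the minimum of $1$ and the distance from $z$ to $\Omega_-$ measured along paths in $\overline\Omega$. Then $|\nabla\theta|\le1$ and $\theta=0$ on $\Omega_-$. Outside the unit neighborhood $N$ of the curve separating $\Omega_-$ from $\Omega_+$, we have $\theta=1_{\Omega_+}$. The set $N$ is contained in the union of $\{\delta\le1\}$ and a compact set. So we can choose $\chi$ such that $w=b_0+\chi^2\ge c$ on $N$ and on $\{\delta\le2\}$. In particular, $|[H,\theta]|\le Cw$ pointwise.

By linearity and density it suffices to prove (a) for $\psi\in\cH(I)$. Here $I=[E-\kappa,E+\kappa]$ lies in the interior of $J$, and $\kappa$ is so small that $C\kappa^2<c$ for the constants in \eqref{eq-mourre}.

We first show that the limits
\[
Q_\pm\psi:=\lim_{t\to\pm\infty}W(t)\psi,\qquad W(t):=e^{\rmi tH}\theta e^{-\rmi tH},
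\]
exist in norm. For $\phi\in\cH(J)$ and $s<s'$, the estimate \eqref{eq-decay} gives
\[
\big|\langle\phi,(W(s')-W(s))\psi\rangle\big|\le C\int_s^{s'}\|\phi_t\|_w\|\psi_t\|_w\dd t
\le C\|\phi\|\Big(\int_s^{s'}\|\psi_t\|_w^2\dd t\Big)^{1/2}.
\]
So the projection of $W(t)\psi$ to $\cH(J)$ converges. To treat the remaining part, take $\rho\in C_c^\infty(\RR)$ supported in $J$ with $\rho=1$ on $I$. Then
\[
\big(1-\rho(H)\big)\theta\psi_t=[\theta,\rho(H)]\psi_t .
\]
By Duhamel's formula, $\|[\theta,e^{\rmi sH}]\psi_t\|\le C\int_{-|s|}^{|s|}\|\psi_{t+s'}\|_w\dd s'$. Writing $\rho$ as a Fourier integral and using \eqref{eq-decay} with dominated convergence, we see that $[\theta,\rho(H)]\psi_t\to0$. Thus $Q_\pm$ exist.

The operators $Q_\pm$ commute with $e^{\rmi sH}$, so they are self-adjoint operators in $\cH(I)$. Since $\theta^2-\theta$ is supported in $N$, we have $\|Q_\pm\psi\|^2=\langle\psi,Q_\pm\psi\rangle$ by \eqref{eq-decay}. Hence $Q_\pm$ are orthogonal projections.

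The map $F$ sends $\Omega_+$ and $\Omega_-$ to the two sides of a bounded cross-cut of the strip, with $\Omega_+$ on the right. By \eqref{eq-cara}, the bounded function $a_0-\pi(\theta-\frac12)$ tends to zero as $z\to\infty$ outside $\{\delta\le2\}$. By \eqref{eq-decay}, the mass of $\psi_t$ in $\{\delta\le2\}$ and in any compact set tends to zero. Therefore \eqref{eq-mourre} and \eqref{bern} give
\[
\pi\langle\psi,(Q_+-Q_-)\psi\rangle=2\lim_{s\to+\infty}\int_{-s}^s\cC_{a_0}(\psi_t)\dd t
\ge2(c-C\kappa^2)\int_\RR\|\psi_t\|_w^2\dd t ,
\]
and the right-hand side is positive for $\psi\ne0$. The left-hand side is non-positive if $\psi\in\ker Q_+$ or if $\psi$ is in the range of $Q_-$. Hence $Q_+=1$ and $Q_-=0$. Since $\theta=1_{\Omega_+}$ outside $N$, this proves (a).

\subsection{Observation at one point}

By Theorem~\ref{thm1} we may identify $\cH(J)$ with $L^2(J)$ so that $H$ becomes multiplication by $\lambda$. Then $|e_x(\lambda)|^2=n_x(\lambda)$, and
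\[
u_t(x)=\int_Je^{-\rmi\lambda t}\,\overline{e_x(\lambda)}\,\psi(\lambda)\dd\lambda,
\qquad\int_\RR|u_t(x)|^2\dd t=2\pi\int_Jn_x|\psi|^2\dd\lambda .
\]
By \eqref{eq-decay} the function $n_x$ is bounded above on $J$, and by Proposition~\ref{prop-low} it is bounded below. So multiplication by $\overline{e_x}$ is an isomorphism of $L^2(J)$, and (b) follows.

\section{Proof of Theorem~\ref{thm3}}\label{sec-thm3}

Lemma~\ref{lem-stream} already shows that the eigenvalues in $G$ are simple and that $u$ has no zeros on $\Sigma$. To determine the winding numbers we treat the boundary condition as a spectral parameter.

\subsection{Reduction to the disk}

Let $\Phi$ be a conformal map from the unit disk onto $\Omega$. It is smooth up to the boundary, and $\Phi'$ has no zeros. The substitution
\[
(u,v)\mapsto\big(\Phi'^{1/2}\,u\circ\Phi,\ \overline{\Phi'^{1/2}}\,v\circ\Phi\big)
\]
preserves the boundary condition and the winding number of $u$. It transforms \eqref{eq-sys} with $f=0$ into a system of the same form in the disk, with coefficients $|\Phi'|\,\alpha\circ\Phi$, $|\Phi'|\,\beta\circ\Phi$ and $\overline{\Phi'}\,q\circ\Phi$.

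We therefore consider smooth coefficients $\alpha>0$, $\beta>0$ and $q$ on the closed unit disk, and for $\varkappa>0$ the problem
\begin{equation}\label{eq-stek}
(2\partial-\rmi\bar q)v=\alpha u,\qquad(2\db-\rmi q)u=\beta v,\qquad v=\varkappa\nu u\ \text{ on the circle}.
\end{equation}

\begin{lemma}\label{lem-stek}
The values of $\varkappa>0$ for which \eqref{eq-stek} has a non-zero solution form a strictly decreasing sequence $(\varkappa_j)_{j\in\ZZ}$. The solution for $\varkappa_j$ is unique up to a factor, and its component $u$ has winding number $j$ on the circle.
\end{lemma}

\begin{proof}
Replacing $v$ by $\varkappa v$, we identify the solutions with the kernel of the operator
\[
S(u,v):=\big((2\partial-\rmi\bar q)v-\varkappa^{-1}\alpha u,\ -(2\db-\rmi q)u+\varkappa\beta v\big)
\]
with the boundary condition $v=\nu u$. This operator is self-adjoint, its domain does not depend on the parameters, and its resolvent is compact. By Lemma~\ref{lem-stream}, its kernel is at most one-dimensional, and the first component of a non-zero element of the kernel has no zeros on the circle.

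Suppose first that $(\alpha,\beta,q)=(1,1,0)$. Separation of variables in polar coordinates $(r,\vartheta)$ gives the solutions
\[
u=I_j(r)e^{\rmi j\vartheta},\qquad v=I_{j+1}(r)e^{\rmi(j+1)\vartheta},\qquad\varkappa_j=I_{j+1}(1)/I_j(1),
\]
where $I_j$ are the modified Bessel functions. Their recurrence relation reads $\varkappa_j=(2j+2+\varkappa_{j+1})^{-1}$, which implies $(2j+3)^{-1}<\varkappa_j<(2j+2)^{-1}$ for $j\ge0$. Since $\varkappa_{-1-j}=1/\varkappa_j$, the lemma holds in this case.

In general, join $(1,1,0)$ to $(\alpha,\beta,q)$ by a segment with parameter $t\in[0,1]$. Let $Z$ be the set of pairs $(t,\varkappa)$ for which $S$ has a kernel. It is closed in $[0,1]\times(0,\infty)$. Near a point of $Z$, the operator $S$ has exactly one eigenvalue $\lambda(t,\varkappa)$ close to zero, and this eigenvalue is smooth. If $(u,v)$ is a normalized element of the kernel, then at this point
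\begin{equation}\label{eq-hf}
\varkappa\,\partial_\varkappa\lambda=\int\big(\varkappa^{-1}\alpha|u|^2+\varkappa\beta|v|^2\big)>0,
\qquad|\partial_t\lambda|\le C\varkappa\,\partial_\varkappa\lambda .
\end{equation}
Here $C$ is independent of the point, because $2|u|\,|v|\le\varkappa^{-1}|u|^2+\varkappa|v|^2$. Thus $Z$ is locally the graph of a smooth function $\varkappa(t)$ with $|(\log\varkappa)'|\le C$. Consequently $Z$ is a disjoint union of graphs over the whole of $[0,1]$. Along each graph the solution can be chosen continuously in the uniform norm, by elliptic regularity. So both the winding numbers and the order of the values $\varkappa_j$ are the same as for $t=0$.
\end{proof}

\subsection{Counting the eigenvalues}

Apply Lemma~\ref{lem-stek} to the coefficients corresponding to an energy $E\in G$. As $\partial_E\alpha>0$ and $\partial_E\beta<0$, the eigenvalue of $S$ near zero has negative derivative in $E$. By \eqref{eq-hf}, each $\varkappa_j(E)$ is a continuous, strictly increasing function on $G$.

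The eigenvalues of $H$ in $G$ are the solutions of the equations $\varkappa_j(E)=1$. Each equation has at most one solution $E_j$, and the corresponding winding number is $j$. Suppose that $E_j$ and $E_k$ exist and $j<k$. Then $\varkappa_k(E_j)<1$, so $E_j<E_k$. For $j<l<k$ we have $\varkappa_l(E_j)<1<\varkappa_l(E_k)$, so $E_l$ exists as well. Hence consecutive eigenvalues have consecutive winding numbers.

Finally, let $H=A_m$. At $E=0$ we have $\alpha=\beta$ and $q=0$. The map $(u,v)\mapsto(\bar v,\bar u)$ then sends a solution of \eqref{eq-stek} with parameter $\varkappa$ and winding number $j$ to a solution with parameter $1/\varkappa$ and winding number $-1-j$. Therefore $\varkappa_{-1}(0)\,\varkappa_0(0)=1$, which forces $\varkappa_0(0)<1<\varkappa_{-1}(0)$. It follows that zero is not an eigenvalue, and that the positive eigenvalues in $G$ are $E_0<E_1<\dots$. This completes the proof of Theorem~\ref{thm3}.

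\end{document}
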